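\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\wmax}{w_{\max}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\codim}{codim}

\title{Max-Edge-Coloring: Hardness on Trees, an Asymptotic Approximation Scheme, and Better Ratios}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Max-edge-coloring is the problem of partitioning the edges of a weighted graph into matchings, where each matching is charged the weight of its heaviest edge. It models non-preemptive scheduling in a communication switch. Its complexity on trees has been open for more than fifteen years. We settle this question: the problem is strongly NP-hard on trees of height four, and it has an efficient polynomial-time approximation scheme on graphs of bounded treewidth. We also settle its asymptotic approximability, by giving an asymptotic fully polynomial approximation scheme for all multigraphs, even when the sizes of the matchings are bounded. The best previous asymptotic ratio was $1.74$. Finally, we improve the absolute ratio from $1.74$ to $3/2+\eps$ on bipartite graphs, from $2$ to $1.7$ on simple graphs, and from $2$ to $1.89$ on multigraphs.
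\end{abstract}

\section{Introduction}
Consider an optical switch that has to deliver a collection of messages of different lengths. Each message occupies two ports and cannot be interrupted. The switch works in rounds: it connects some disjoint pairs of ports, sends one message over each connection, and is reconfigured only after the longest of these messages has arrived. A good schedule should use few rounds, and it should also put long messages into the same round. These two goals conflict. How well can they be reconciled in polynomial time?

This is the \emph{max-edge-coloring} problem (MEC). Ports are vertices, messages are weighted edges, and rounds are the classes of a proper edge coloring. \citet{KK07} showed that coloring the edges greedily, from the heaviest to the lightest, gives a $2$-approximation. Unless $\mathrm{P}=\mathrm{NP}$, no ratio below $4/3$ is possible on simple graphs \citep{Hol81}, and no ratio below $7/6$ is possible on bipartite graphs \citep{dW09}.

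Two questions have guided the later work. The first is whether MEC is polynomial on trees. It is stated as open by \citet{LMP09}, \citet{BKLM09}, \citet{BLMP10}, and \citet{LM10}. The second is how far the ratio $2$ can be lowered. To our knowledge, the best results on both are those of \citet{LM10,LM11}. They gave a polynomial-time approximation scheme (PTAS) for trees, a $1.74$-approximation for bipartite graphs, and an adaptation to general graphs that attains the same ratio asymptotically.

\smallskip
\noindent{\bf Our contribution}
We answer the first question: MEC is strongly NP-hard on trees of height four (Theorem~\ref{thm:hard}). This excludes a fully polynomial scheme unless $\mathrm{P}=\mathrm{NP}$. We complement it with an efficient PTAS for graphs of bounded treewidth (Theorem~\ref{thm:tw}).

We also answer the asymptotic form of the second question. For every multigraph, we find in polynomial time a coloring of cost
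\[
\OPT+O\bigl(\OPT^{2/3}\wmax^{1/3}\bigr),
\]
where $\wmax$ is the largest weight. The error is at most $10\sqrt{\OPT\cdot\wmax}$ if the graph is simple or bipartite (Theorem~\ref{thm:asym}). Thus the best asymptotic ratio is $1$. This also holds for \emph{bounded} MEC, in which each round has a capacity $q$. For that problem, \citet{BKLM09} obtained the ratios $3-2/\sqrt{2q}$ on general graphs, $\min\{\mathrm{e},3-2/\sqrt q\}$ on bipartite graphs, and $2$ on trees. We improve the last one to a PTAS.

For absolute ratios, we obtain $3/2+\eps$ on bipartite multigraphs, $1.7$ on simple graphs, and $1.89$ on arbitrary multigraphs (Theorems~\ref{thm:bip}--\ref{thm:multi}). These bounds do not meet the known lower bounds. The proofs turn weights into deadlines and distribute the edges among blocks of consecutive colors. The main tool is a rounding lemma that, in an arbitrary multigraph, exceeds the degree bound of each block by at most one while keeping the first block a matching. All our algorithms are deterministic.

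\subsection{Related Work}
\citet{BKLM09} proved that bounded MEC is NP-hard on trees. Their reduction, like ours, uses stars to forbid colors, but its hardness comes from the capacity. They also gave schemes for vertex coloring that treat heavy and light elements separately, and we use this device in Section~\ref{sec:tw}. The vertex version of MEC behaves differently on trees: it is solvable in time $n^{O(\log n)}$, which is optimal under the Exponential Time Hypothesis \citep{ANP14}.

Splitting a graph into two degree-constrained parts was used for MEC by \citet{LM11}, and for a crossbar scheduling problem by \citet{Tur15}. Lemma~\ref{lem:head} is a version of this idea.

The closest techniques come from coflow scheduling, whose objective is a weighted sum of completion times of given groups of edges. \citet{RS25} assign edges to blocks of time slots by iterated rounding, and average the resulting guarantee with that of a greedy schedule. \citet{RS26} extend this to multigraphs by odd-set inequalities, with a loss of $14$ slots per block, and obtain an asymptotic ratio $2+\eps$ for their objective. We adopt both the blocks and the averaging. The rounding of \citet{KLS12} for degree-bounded matroid bases gives a degree violation of one in each block. \citet{CFK26} showed that, in bipartite graphs, one chosen block can moreover be kept free of any violation. The bipartite case of Lemma~\ref{lem:round} is their result. We prove the non-bipartite case by combining their vertex-by-vertex count with the integrality of the matching polytope.

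\section{Model}
We write $[k]=\{1,\dots,k\}$ and $z^+=\max\{z,0\}$. For a vector $x$ and a set $A$ of its coordinates, $x(A)$ is the sum over $A$. A \emph{graph} $G=(V,E)$ has no loops, but it may have parallel edges unless it is called \emph{simple}. Its $m\ge1$ edges are listed explicitly and have positive integer weights $w(e)$. The set of edges at a vertex $v$ is $\delta(v)$, and $\Delta(H)$ is the maximum degree of an edge set $H$.

A \emph{coloring} is a map $\varphi\colon E\to\mathbb{Z}_{>0}$ whose classes are matchings. The weight $w_M$ of a nonempty matching $M$ is $\max_{e\in M}w(e)$, and $\cost(\varphi)$ is the sum of the weights of the nonempty classes. MEC asks for a coloring of minimum cost $\OPT$. In bounded MEC, the input also contains a positive integer $q$, and every class must have at most $q$ edges. We fix an optimal coloring and number its classes so that their weights satisfy $W_1\ge W_2\ge\cdots$, where $W_i=0$ for unused colors.

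\begin{proposition}\label{prop:layer}
Let $N_\varphi(z)$ be the number of classes of $\varphi$ that contain an edge of weight at least $z$. Then $\cost(\varphi)=\int_0^\infty N_\varphi(z)\,\mathrm{d}z$.
\end{proposition}
\begin{proof}
A class $M$ is counted by $N_\varphi(z)$ exactly when $z\le w_M$.
\end{proof}

\begin{example}\label{ex:path}
Take a path whose four edges have weights $3,1,1,3$ in this order. Its partition into two matchings costs $6$. The optimum is $5$: the two heavy edges share a color, and each light edge has its own.
\end{example}

We use the following known results. Each of them comes with a polynomial-time algorithm.
\begin{description}
\item[(F1)] A graph of maximum degree at most $k$ can be colored with $k$ colors if it is bipartite (K\H{o}nig), with $k+1$ colors if it is simple (Vizing), and with $\lfloor 3k/2\rfloor$ colors in general (Shannon); see \citet[Chapters 20 and 28]{Sch03}.
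\item[(F2)] A simple graph of maximum degree at most $k$ in which no two vertices of degree $k$ are adjacent can be colored with $k$ colors \citep{Fou73}.
\item[(F3)] Suppose that $D$ is an integer, the maximum degree is at most $D$, and every vertex set $S$ spans at most $D\lfloor |S|/2\rfloor$ edges. Then the graph can be colored with at most $D+\sqrt{D/2}$ colors \citep{Sche10}.
\item[(F4)] One can solve integer programs $Ax=b$, $l\le x\le u$ with integral data in which the absolute values in each column of $A$ sum to at most $2$ \citep{EJ70}; see \citet[Chapter 36]{Sch03}.
\item[(F5)] One can separate over the convex hull of the matchings of a graph \citep{PR82}. Given a separation algorithm for a nonempty rational polytope, one can optimize over it and find a vertex of it \citep{GLS88}.
\end{description}

\section{Deadlines and profiles}
In this section and the next, there is no capacity. We first remove the weights from the problem.

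\medskip
\noindent{\bf Deadlines}: For a function $d\colon E\to[m]$, let $E_j=\{e\in E\mid d(e)\le j\}$. The deadlines $d$ are \emph{feasible} if some coloring $\varphi^*$, called a \emph{witness}, satisfies $\varphi^*(e)\le d(e)$ for all $e$. In this case $\Delta(E_j)\le j$ for all $j$.

\medskip
\noindent{\bf Budgets}: A \emph{budget} is a vector $u$ with $\wmax=u_1\ge\dots\ge u_m\ge u_{m+1}=0$. It induces the deadlines $d(e)=\max\{i\mid u_i\ge w(e)\}$. If $u_i\ge W_i$ for all $i$, then the optimal coloring is a witness. In Example~\ref{ex:path}, the budget $(3,1,1,0,0)$ induces the deadlines $1,3,3,1$.

\medskip
\noindent{\bf Profiles}: A nondecreasing function $f\colon\mathbb{Z}_{>0}\to\mathbb{Z}_{>0}$ is a \emph{profile} for a class of graphs if there is a polynomial-time algorithm that, given a graph in the class and feasible deadlines, finds a coloring with $\varphi(e)\le f(d(e))$ for all $e$. The algorithm is not given a witness.

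\begin{lemma}[Budget lemma]\label{lem:budget}
For fixed $\eps\in(0,1]$, one can list in polynomial time a set of budgets, one of which satisfies $u_i\ge W_i$ for all $i$ and $\sum_i u_i\le(1+\eps)\OPT$.
\end{lemma}
\begin{proof}
Let $\gamma=\eps/5$, which we may assume to be rational. Put $r_h=\wmax(1+\gamma)^{-h}$ for $0\le h\le J$, where $J$ is the least index with $r_J\le\gamma\wmax/m$, and put $r_{J+1}=0$. For $i\in[m]$, round $W_i$ up to the nearest value $v_i\in\{r_0,\dots,r_J\}$. Then $v_i\le(1+\gamma)W_i+r_J$, and so $\sum_i v_i\le(1+2\gamma)\OPT$.

Let $n_h=|\{i\in[m]\mid v_i\ge r_h\}|\ge 1$. Round $n_h$ up to the nearest value $n'_h$ of the form $\min\{m,\lfloor(1+\gamma)^g\rfloor\}$ with $g\in\mathbb{Z}_{\ge0}$. As $n_h$ is an integer, $n'_h\le(1+\gamma)n_h$. Define $u_i=\max\{r_h\mid n'_h\ge i\}$ for $i\in[m]$. Then $u_i\ge v_i\ge W_i$, and
\[
\sum_i u_i=\sum_{h=0}^J(r_h-r_{h+1})n'_h\le(1+\gamma)\sum_i v_i\le(1+\eps)\OPT .
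\]
The budget is determined by $(n'_h)$. This is a nondecreasing sequence of length $O(\gamma^{-1}\log(m/\gamma))$ over a set of $O(\gamma^{-1}\log(2m))$ values. There are $(m/\gamma)^{O(1/\gamma)}$ such sequences, and we list all of those that end in $m$.
\end{proof}

\begin{lemma}[Averaging lemma]\label{lem:avg}
Let $f_1,\dots,f_k$ be profiles for a class of graphs. Suppose that a convex combination of them satisfies $\sum_h\alpha_hf_h(j)\le\rho j$ for all $j\ge1$. Then MEC has a $(\rho+\eps)$-approximation on this class for every fixed $\eps>0$.
\end{lemma}
\begin{proof}
Run each of the $k$ algorithms on the deadlines of each listed budget. Discard runs that fail or exceed their time bound, and return the cheapest coloring.

Consider the budget $u$ promised by Lemma~\ref{lem:budget}, and let $\varphi_h$ be the coloring obtained from $f_h$. If $z>u_{j+1}$, every edge of weight at least $z$ has deadline at most $j$, and hence $N_{\varphi_h}(z)\le f_h(j)$. By Proposition~\ref{prop:layer},
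\[
\sum_h\alpha_h\cost(\varphi_h)\le\sum_{j=1}^m(u_j-u_{j+1})\sum_h\alpha_hf_h(j)
\le\rho\sum_{j=1}^m u_j\le\rho(1+\eps)\OPT .
\]
Rescaling $\eps$ gives the claim.
\end{proof}

\section{Absolute approximation ratios}
We combine two kinds of profiles. Greedy profiles are good for early deadlines but have slope $2$. Block profiles have a smaller slope but a larger additive term. Both rest on the three lemmas below.

A set $H\subseteq E$ is a \emph{$t$-head} if $\Delta(H)\le t$ and $\Delta(E_j\setminus H)\le(j-t)^+$ for all $j$. In particular, a $t$-head contains $E_t$.

\begin{lemma}[Head lemma]\label{lem:head}
For feasible deadlines and any integer $t\ge1$, a $t$-head can be found in polynomial time.
\end{lemma}
\begin{proof}
The first $t$ classes of a witness form a $t$-head. To find one, let $y_e\in\{0,1\}$ indicate that $e\notin H$. For $v\in V$ and $j\in[m]$, introduce an integer variable $z_{v,j}$, put $z_{v,0}=0$, and require
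\[
z_{v,j}-z_{v,j-1}-\sum_{e\in\delta(v):\,d(e)=j}y_e=0,\qquad 0\le z_{v,j}\le(j-t)^+,\qquad z_{v,m}\ge|\delta(v)|-t .
\]
The solutions are exactly the $t$-heads. Every variable occurs in at most two equations, with coefficient $\pm1$, so (F4) applies.
\end{proof}

\begin{lemma}[Greedy lemma]\label{lem:greedy}
If $H$ is a $t$-head, then $E\setminus H$ can be colored in polynomial time so that each edge $e$ has color at most $2(d(e)-t)-1$.
\end{lemma}
\begin{proof}
Take the edges in order of deadline, and give each the least available color. At each end of $e$, at most $d(e)-t-1$ edges have been colored before $e$.
\end{proof}

\begin{lemma}[Rounding lemma]\label{lem:round}
Let the deadlines be feasible, and let $1\le t_1<\dots<t_L$ be integers with $t_L\ge m$. Suppose that $t_1=1$ or that $G$ is bipartite. In polynomial time, one can partition $E$ into sets $H_1,\dots,H_L$ such that
\begin{enumerate}
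\item[{\rm(i)}] $E_{t_i}\subseteq H_1\cup\dots\cup H_i$ for all $i$,
\item[{\rm(ii)}] $\Delta(H_1)\le t_1$, and $\Delta(H_i)\le t_i-t_{i-1}+1$ for $i\ge2$, and
\item[{\rm(iii)}] if $t_1=1$, then $H_1$ is a $1$-head.
\end{enumerate}
\end{lemma}
\begin{proof}
We first define a polytope $P\subseteq[0,1]^E$. If $t_1=1$, let $P$ be the face of the matching polytope given by
\[
y(\delta(v)\cap E_j)=1\quad\text{for all $v$ and $j\ge 1$ with }|\delta(v)\cap E_j|=j .
\]
Since $\Delta(E_j)\le j$, the vertices of $P$ are exactly the $1$-heads. If $t_1>1$, let $P=\{y\in[0,1]^E\mid y(\delta(v))\le t_1\text{ for all }v\}$.

Put $b_i=t_i-t_{i-1}$ for $i\ge2$. Consider the following system in nonnegative variables $x_{e,i}$, where $x^i=(x_{e,i})_{e\in E}$:
\begin{align}
&\textstyle\sum_i x_{e,i}=1\ \ (e\in E),\qquad x^1\in P,\qquad x_{e,i}=0\ \ (i\ge2,\ d(e)\le t_{i-1}),\label{eq:hard}\\
&x^i(\delta(v))\le b_i\qquad(v\in V,\ i\ge2).\label{eq:soft}
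\end{align}
A witness gives a solution. We run Algorithm~\ref{alg:round}, using (F5) to find vertices.

\begin{algorithm}[ht]
\caption{Assigning edges to blocks}\label{alg:round}
Let $x$ be a vertex of the polytope defined by \eqref{eq:hard} and \eqref{eq:soft}\;
\While{$x$ is not integral}{
Permanently fix to zero every variable that is zero in $x$\;
Delete a remaining inequality of \eqref{eq:soft} that has at most $b_i+1$ positive variables\;
Let $x$ be a vertex of the new polytope\;
}
\Return $H_i=\{e\mid x_{e,i}=1\}$ for $i\in[L]$\;
\end{algorithm}

The polytope remains nonempty, and there are at most $|V|L$ deletions. The constraints \eqref{eq:hard} are never relaxed, and a deleted inequality is finally violated by at most one. Thus the output satisfies (i)--(iii). It remains to show that the loop can always delete an inequality.

Suppose that it cannot do so at a fractional vertex $x$. Let $F$ be the set of fractional coordinates $(e,i)$. Split it into the set $F_1$ of those with $i=1$ and the set $F'$ of the others. For $A\subseteq F$, let $A(v)$ consist of the coordinates in $A$ whose edge is incident with $v$, and define the \emph{deficiency}
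\[
\df(A)=|A|-x(A).
\]
It is additive, and it is positive if $A\ne\emptyset$. The vectors $h\in\mathbb{R}^F$ with
\begin{equation}\label{eq:assign}
\textstyle\sum_i h_{e,i}=0\qquad(e\in E)
\end{equation}
form a space of dimension $\df(F)$, because $x(F)$ is the number of fractionally assigned edges. We shall impose fewer than $\df(F)$ further homogeneous equations, which ensure that $x\pm\eta h$ is feasible for small $\eta>0$. This contradicts the fact that $x$ is a vertex.

If $F_1(v)=\emptyset$, let $\sigma_v=0$. Otherwise, let $\sigma_v$ be the number in $(0,1]$ that is congruent to $x(F_1(v))$ modulo $1$.

\smallskip
\noindent\textbf{The first block.} We choose a subspace $Z\subseteq\mathbb{R}^{F_1}$ with three properties:
\begin{enumerate}
\item[(a)] for $z\in Z$ and small $\eta>0$, we have $x^1\pm\eta z\in P$;
\item[(b)] if $x(F_1(v))$ is an integer, then $z(F_1(v))=0$ for all $z\in Z$;
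\item[(c)] $\codim Z\le\df(F_1)+\frac12\sum_v\sigma_v$, with strict inequality if $F_1\ne\emptyset$.
\end{enumerate}
This is trivial if $F_1=\emptyset$, so assume otherwise.

If $t_1=1$, let $Z$ be the space of directions of the smallest face of $P$ containing $x^1$. These directions vanish on integral coordinates, and (a) holds. If $x(F_1(v))$ is an integer, then either $F_1(v)=\emptyset$ or the inequality $y(\delta(v))\le1$ is tight at $x^1$. This gives (b). Moreover, $\sigma_v=x(F_1(v))$ for every $v$, so the right-hand side of (c) equals $|F_1|$. As $P$ is integral and $x^1$ is not, $\dim Z\ge1$. This gives (c).

If $t_1>1$, let $V_1$ be the set of vertices for which $x(F_1(v))$ is a positive integer. Define $Z$ by the equations $z(F_1(v))=0$ for $v\in V_1$. Then (a) and (b) hold, and $\codim Z\le|V_1|$. The right-hand side of (c) is $\frac12\sum_v(\df(F_1(v))+\sigma_v)$, to which each vertex of $V_1$ contributes at least $1$. If some edge of $F_1$ has an end outside $V_1$, this end contributes a positive amount. If not, the equations on the two sides of the bipartition have the same sum, so $\codim Z<|V_1|$. In both cases (c) holds.

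We require the restriction of $h$ to $F_1$ to lie in $Z$.

\smallskip
\noindent\textbf{The other blocks.} Fix a vertex $v$, and let $c_v$ be the number of remaining inequalities \eqref{eq:soft} at $v$ that are tight. Each has at least $b_i+2$ positive variables, whose sum is $b_i$. Hence its fractional coordinates have an integral sum and deficiency at least $2$. These $c_v$ sets of coordinates are disjoint. Let $R_v$ be the rest of $F'(v)$. Since $x(F(v))$ is an integer,
\begin{equation}\label{eq:cong}
\df(R_v)\equiv x(F_1(v))\pmod 1 .
\end{equation}
We claim that the $c_v$ inequalities can be kept tight by imposing $r_v$ equations on $h$, where
\begin{equation}\label{eq:local}
2r_v+\sigma_v\le\df(F'(v)),
\end{equation}
and where \eqref{eq:local} is strict if $F(v)\ne\emptyset$ and $F_1(v)=\emptyset$.
\begin{itemize}
\item If $F(v)=\emptyset$, take $r_v=0$.
\item If $R_v\ne\emptyset$, take $r_v=c_v$. The number $\df(R_v)$ is positive, so by \eqref{eq:cong} it is at least $\sigma_v$. It exceeds $\sigma_v=0$ if $F_1(v)=\emptyset$.
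\item Otherwise, $F(v)\ne\emptyset$ and $R_v=\emptyset$. A fractionally assigned edge has at least two fractional coordinates, so $F'(v)\ne\emptyset$ and $c_v\ge1$. By \eqref{eq:cong} and (b), $h(F_1(v))=0$. Then \eqref{eq:assign} gives $h(F'(v))=0$, which is the sum of the $c_v$ desired equations. Thus $r_v=c_v-1$ equations suffice, and \eqref{eq:local} is strict.
\end{itemize}

Every coordinate belongs to two vertices. Summing \eqref{eq:local} therefore gives $\sum_v r_v+\frac12\sum_v\sigma_v\le\df(F')$, with strict inequality if $F_1=\emptyset$. Adding (c), we obtain $\codim Z+\sum_v r_v<\df(F)$, as required.
\end{proof}

\subsection{Bipartite graphs}
For bipartite graphs, two block profiles suffice.

\begin{theorem}\label{thm:bip}
For every fixed $\eps>0$, MEC has a $(3/2+\eps)$-approximation on bipartite graphs, with parallel edges allowed.
\end{theorem}
\begin{proof}
For $t\in\{1,2\}$, apply Lemma~\ref{lem:round} with the breakpoints $t,t+2,t+4,\dots$. By (F1), we can color $H_1$ with the first $t$ colors, and each later block with the next three colors. Hence $f_t(j)=t+3\lceil(j-t)^+/2\rceil$ is a profile. The two sequences are $1,4,4,7,7,\dots$ and $2,2,5,5,8,\dots$, and $f_1(j)+f_2(j)=3j$ for all $j$. Lemma~\ref{lem:avg} completes the proof.
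\end{proof}

\subsection{Simple graphs}
In a simple graph, a block may need one more color. In an early block, we can choose this extra color class to contain the most urgent edges.

\begin{theorem}\label{thm:simple}
MEC has a $1.7$-approximation on simple graphs.
\end{theorem}

Let $s(1)=1$ and $s(j)=2j-2$ for $j\ge2$.

\begin{lemma}\label{lem:profiles}
For integers $t\ge2$ and $a\ge p\ge2$, the following are profiles for simple graphs:
\[
g_t(j)=\begin{cases}1&\text{if }j=1,\\ t+1&\text{if }2\le j\le t,\\ 2j-t&\text{if }j>t,\end{cases}
\qquad
f_{a,p}(j)=\begin{cases}s(j)&\text{if }j\le p,\\ s(p)+a+7\lceil(j-a)^+/5\rceil&\text{if }j>p.\end{cases}
\]
\end{lemma}
\begin{proof}
For $g_t$, compute a $t$-head $H$. Extend $E_1$ to a maximal matching of $H$ and give it color $1$. Every other edge of $H$ has an end covered by this matching. Thus (F2) colors the rest of $H$ with the colors $2,\dots,t+1$. Color $E\setminus H$ by Lemma~\ref{lem:greedy}, with all colors shifted by $t+1$.

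For $f_{a,p}$, apply Lemma~\ref{lem:round} with the breakpoints $1,a,a+5,a+10,\dots$. Then $H_1$ is a $1$-head, $\Delta(H_2)\le a$, and $E_p\setminus H_1\subseteq H_2$. Give color $1$ to $H_1$. Color $E_p\setminus H_1$ as in Lemma~\ref{lem:greedy}, with all colors shifted by $1$. Each $e\in E_p$ now has color at most $s(d(e))$.

Next, add uncolored edges of $H_2$ to class $2$ as long as it remains a matching. This class is contained in $H_2$, and it covers an end of every uncolored edge of $H_2$. By (F2), the uncolored edges of $H_2$ can be colored with $s(p)+1,\dots,s(p)+a$. Every later block has maximum degree at most $6$, and it receives the next seven colors by (F1).
\end{proof}

\begin{table}[ht]
\centering
\caption{The profiles used for simple graphs}\label{tbl:simple}
\smallskip
\begin{tabular}{lr|rrrrr}
\toprule
profile&multiplier&$j=1$&$2$&$3$&$4$&$5$\\
\midrule
$f_{4,2}$&9&1&2&6&6&13\\
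$f_{5,2}$&9&1&2&7&7&7\\
$f_{6,2}$&9&1&2&8&8&8\\
$f_{7,3}$&9&1&2&4&11&11\\
$f_{8,3}$&7&1&2&4&12&12\\
$f_{8,4}$&2&1&2&4&6&14\\
$g_3$&28&1&4&4&5&7\\
$g_4$&16&1&5&5&5&6\\
\midrule
weighted sum&&89&282&453&604&755\\
\bottomrule
\end{tabular}
\end{table}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
Use the profiles in Table~\ref{tbl:simple}, whose multipliers sum to $89$. For $j\le5$, the weighted sum is at most $151j$.

Now consider the step from $j$ to $j+1$, where $j\ge5$. Both $g_3$ and $g_4$ increase by $2$. The profile $f_{a,p}$ increases by $7$ if $a\equiv j\pmod5$, and it is unchanged otherwise. Each residue class of $a$ has total multiplier $9$. Hence the weighted sum increases by $44\cdot2+9\cdot7=151$. Lemma~\ref{lem:avg} applies with $\rho=151/89<1.7$.
\end{proof}

\subsection{Arbitrary multigraphs}
With parallel edges, we color the blocks by Shannon's theorem.

\begin{theorem}\label{thm:multi}
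MEC has a $1.89$-approximation on all graphs.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:head} and~\ref{lem:greedy} with $t=1$, the function $s$ is a profile. For $a\in\{2,3,4,5\}$, apply Lemma~\ref{lem:round} with the breakpoints $1,a,a+4,a+8,\dots$. The first block needs one color, the second at most $\lfloor3a/2\rfloor$, and each later one at most $7$. This gives a profile $f_a$ with $f_a(1)=1$ and
\[
f_a(j)=1+\lfloor3a/2\rfloor+7\lceil(j-a)^+/4\rceil\qquad(j\ge2).
\]
For $j\ge2$ we have $\sum_{a=2}^5\lceil(j-a)^+/4\rceil=j-2$, and so
\[
\sum_{a=2}^5f_a(j)+5s(j)=24+7(j-2)+10j-10=17j .
\]
For $j=1$ the left-hand side is $9$. Lemma~\ref{lem:avg} applies with $\rho=17/9<1.89$.
\end{proof}

\section{Asymptotically optimal colorings}
When $\OPT$ is large compared with $\wmax$, long blocks are affordable and no budget needs to be guessed. We work with bounded MEC, which contains MEC as the case $q=m$.

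\begin{theorem}\label{thm:asym}
For bounded MEC, one can find in polynomial time a coloring of cost at most $\OPT+C\cdot\OPT^{2/3}\wmax^{1/3}$, where $C$ is an absolute constant. If the graph is simple or bipartite, one can achieve $\OPT+10\sqrt{\OPT\cdot\wmax}$.
\end{theorem}

By the inequality of arithmetic and geometric means, the cost is at most $(1+\eps)\OPT+O(\eps^{-2})\wmax$ for all $\eps>0$ at once. For simple or bipartite graphs, the additive term is $O(\eps^{-1})\wmax$.

We need the following special case of the rounding of \citet{KLS12}. We include its proof because we start from a fractional solution only.

\begin{lemma}\label{lem:kls}
Let a finite set $U$ be partitioned into groups. Let $A_1,\dots,A_k\subseteq U$ have integer bounds $\beta_1,\dots,\beta_k$, and suppose that every element lies in at most $r\ge1$ of these sets. Given $x\in\mathbb{Q}_{\ge0}^U$ with sum $1$ on every group and $x(A_j)\le\beta_j$ for all $j$, one can choose in polynomial time one element from every group so that at most $\beta_j+r-1$ elements of each $A_j$ are chosen.
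\end{lemma}
\begin{proof}
Proceed as in Algorithm~\ref{alg:round}, deleting the inequality of $A_j$ when it has at most $\beta_j+r-1$ positive variables. Suppose that no deletion is possible at a vertex whose set $F$ of fractional coordinates is nonempty. Let $g$ groups meet $F$, and let $c$ remaining inequalities be tight. The restrictions of these $g+c$ rows to $F$ span $\mathbb{R}^F$, so $|F|\le g+c$. Each tight inequality has $\df(A_j\cap F)\ge r$. Summing over the tight inequalities gives
\[
rc\le\sum_j\df(A_j\cap F)\le r\df(F)=r(|F|-g)\le rc .
\]
Hence $|F|=g+c$, and the rows are independent. Also, every element of $F$ lies in exactly $r$ tight sets. The sum of the tight rows is then $r$ times the sum of the group rows, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asym}]
Let $M$ range over the nonempty matchings with at most $q$ edges, and consider
\[
\Lambda=\min\Bigl\{\sum_M w_My_M\Bigm|\sum_{M\ni e}y_M\ge1\ (e\in E),\ y\ge0\Bigr\}.
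\]
Clearly $\wmax\le\Lambda\le\OPT\le m\wmax$. The dual constraints are $\pi\ge0$ and $\pi(M)\le w_M$. To separate them, take each edge weight $\theta$, maximize $\pi(M)$ over the matchings of at most $q$ edges of weight at most $\theta$, and compare the value with $\theta$. This is a weighted matching problem. Thus the ellipsoid method gives an optimal $y$ of polynomial support \citep{GLS88}. By optimality, $y_M\le1$ for all $M$.

\smallskip
\noindent\textbf{Windows.} Place the matchings on the half-line in nonincreasing order of weight, giving $M$ a half-open interval of length $y_M$. Fix an integer $b\ge1$, and cut the occupied part into the windows $[(i-1)b,ib)$. Let $Y_i$ be the weight of the first matching in window $i$. If window $i+1$ is used, then window $i$ contributes at least $bY_{i+1}$ to $\Lambda$. Therefore
\begin{equation}\label{eq:windows}
\sum_iY_i\le\wmax+\Lambda/b .
\end{equation}
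Let $\tau_{e,i}$ be the length within window $i$ of the matchings that contain $e$, and put $x_{e,i}=\tau_{e,i}/\sum_j\tau_{e,j}\le\tau_{e,i}$. The vector $x^i$ has sum at most $b$ at each vertex and at most $bq$ in total. It has sum at most $b\lfloor|S|/2\rfloor$ on the edges spanned by any vertex set $S$.

\smallskip
\noindent\textbf{Rounding.} Apply Lemma~\ref{lem:kls} to the pairs $(e,i)$ with $x_{e,i}>0$, grouped by $e$. For each $i$, use three kinds of sets: the edges at a vertex, with bound $b$; all edges, with bound $bq$; and the set $E_{uv}$ of edges joining two vertices $u,v$, with bound $\lceil x^i(E_{uv})\rceil$. Here $r=4$. We obtain a partition of $E$ into sets $H_i$ whose edges have weight at most $Y_i$ and which satisfy
\[
\Delta(H_i)\le b+3,\qquad|H_i|\le bq+3,\qquad|H_i\cap E_{uv}|\le x^i(E_{uv})+4 .
\]

\smallskip
\noindent\textbf{Coloring.} Suppose that $H_i$ is colored with $k\ge b+3$ colors, some possibly unused. If the sizes of two classes differ by at least two, their union has a path component with one more edge from the larger class. Exchanging the colors on this path decreases the sum of the squared class sizes. After polynomially many exchanges, each class has at most $\lceil(bq+3)/k\rceil\le q$ edges. If we use separate colors for the sets $H_i$, then by \eqref{eq:windows} the total cost is at most $k(\wmax+\Lambda/b)$.

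If $G$ is simple or bipartite, (F1) allows $k=b+4$. With $b=\lceil\sqrt{\Lambda/\wmax}\,\rceil$, the cost is at most
\[
\Lambda+4\Lambda/b+(b+4)\wmax\le\Lambda+10\sqrt{\Lambda\wmax}.
\]

In general, let $S$ be a set of $n\ge2$ vertices, and let $\mu$ be the number of edges of $H_i$ spanned by $S$, divided by $\lfloor n/2\rfloor$. If $n$ is even, then $\mu\le b+3$. If $n$ is odd, the bounds on multiplicities and on degrees give
\[
\mu\le\min\Bigl\{b+4n,\ b+3+\frac{b+3}{n-1}\Bigr\}\le b+4\sqrt b+4 .
\]
Here we use the first term when $n\le\sqrt b+1$, and the second term otherwise. By (F3), we can take $k=b+O(\sqrt b)$. With $b=\lceil(\Lambda/\wmax)^{2/3}\rceil$, the cost is $\Lambda+O(\Lambda/\sqrt b+b\wmax)=\Lambda+O(\Lambda^{2/3}\wmax^{1/3})$. As $\Lambda\le\OPT$, the theorem follows.
\end{proof}

\section{Trees and graphs of bounded treewidth}
We now determine the complexity of MEC on trees, beginning with the algorithmic side.

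\subsection{Approximation schemes}\label{sec:tw}
The error in Theorem~\ref{thm:asym} is negligible once the heaviest edges have been removed. These edges need only a constant number of colors, so dynamic programming can handle them.

\begin{theorem}\label{thm:tw}
Fix $\tau$. On graphs of treewidth at most $\tau$, bounded MEC has a PTAS. Moreover, MEC has an efficient PTAS, that is, one with running time $g(\eps)$ times a polynomial that does not depend on $\eps$.
\end{theorem}
\begin{proof}
Let $K_0=\lceil\eps^{-3}\rceil$, and choose $K_1$ with $\sum_{K=K_0}^{K_1}1/K>1/\eps$. Some $K\in\{K_0,\dots,K_1\}$ satisfies $KW_{K+1}\le\eps\OPT$, since otherwise these weights $W_{K+1}$ would sum to more than $\OPT$. Call an edge \emph{heavy} if its weight exceeds $W_{K+1}$, and \emph{light} otherwise. We try all of the at most $m+1$ possible thresholds, and use separate colors for the two parts.

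The optimal coloring, restricted to the light edges, costs at most $KW_{K+1}+\sum_{i>K}W_i$, and also at most $\OPT$. Every light edge has weight at most $W_{K+1}\le\OPT/K_0\le\eps^3\OPT$. Thus Theorem~\ref{thm:asym} colors the light edges at cost at most $\sum_{i>K}W_i+(1+C)\eps\OPT$.

The heavy edges lie in the first $K$ optimal classes. Put $\eta=\eps\wmax/K_1$. For each $u\in\{0,\eta,\dots,\lceil K_1/\eps\rceil\eta\}^{K_1}$, we search for a coloring of the heavy edges in which $e$ gets a color $i\in[K_1]$ with $u_i\ge w(e)$. This is a dynamic program over a tree decomposition, which can be computed in linear time \citep{Bod96}. A state records the set of colors already used at each vertex of a bag, so there are at most $2^{K_1(\tau+1)}$ states. For bounded MEC, a state also records the class sizes, which multiplies their number by $(m+1)^{K_1}$.

One of the vectors $u$ arises by rounding $W_1,\dots,W_K$ up and appending zeros. For this vector the search succeeds, at cost at most $\sum_{i\le K}W_i+\eps\wmax$. The total cost is at most $(1+(C+2)\eps)\OPT$, and we rescale $\eps$.
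\end{proof}

\subsection{Hardness result}
The reduction arranges the colors in pairs. Paying one extra unit for a pair makes its two colors interchangeable. For each edge of a vertex cover instance, a small tree tests whether one of its two pairs has been paid for.

\begin{theorem}\label{thm:hard}
The decision version of MEC is strongly NP-complete on trees of height at most four.
\end{theorem}
\begin{proof}
Membership in NP is clear. We reduce from vertex cover \citep{Kar72}. We are given a family $\mathcal S$ of two-element subsets of $[n]$ and an integer $k\le n$, and we ask whether some $X\subseteq[n]$ with $|X|\le k$ meets every $S\in\mathcal S$.

We first build a forest. Each edge has a \emph{level} $\ell\in[2n]$ and weight $\omega_\ell=\sum_{j=\ell}^{2n}c_j$, where $c_j=1$ for odd $j$ and $c_j=n+1$ for even $j$. An \emph{$i$-padded vertex} is a new vertex with $2i-2$ pendant edges of level $2i-2$; for $i=1$ there are no such edges. One component of the forest is a star with one edge of every level. For each $S\in\mathcal S$, another component consists of a \emph{test edge} $u_Sv_S$ of level $2n$ and the following attachments for each $i\in[n]$.
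\begin{itemize}
\item If $i\notin S$, join $u_S$ to two $i$-padded vertices by edges of level $2i$.
\item If $i\in S$, join $u_S$ to an $i$-padded vertex by an edge $e_{S,i}$ of level $2i-1$. Join $v_S$ to another $i$-padded vertex by an edge $e'_{S,i}$ of level $2i$. At this second padded vertex, attach a pendant edge $e''_{S,i}$ of level $2i-1$.
\end{itemize}
For a coloring of the forest, let $N_\ell$ be the number of classes containing an edge of level at most $\ell$. The star forces $N_\ell\ge\ell$. With $B=\sum_\ell c_\ell\ell$, Proposition~\ref{prop:layer} shows that the cost is
\begin{equation}\label{eq:cost}
B+\sum_{\ell=1}^{2n}c_\ell(N_\ell-\ell).
\end{equation}
We claim that cost at most $B+k$ is possible if and only if there is a vertex cover of size at most $k$.

Suppose that $X$ is such a cover. Color the padding of each $i$-padded vertex with $1,\dots,2i-2$. For each $S$ and each $i\notin S$, give the two corresponding edges at $u_S$ the colors $2i-1$ and $2i$. Write $S=\{i,j\}$ with $i\in X$, and color the remaining edges as follows:
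\[
\begin{array}{c|ccccccc}
\text{edge}&u_Sv_S&e_{S,i}&e'_{S,i}&e''_{S,i}&e_{S,j}&e'_{S,j}&e''_{S,j}\\ \hline
\text{color}&2i-1&2i&2i&2i-1&2j-1&2j&2j-1
\end{array}
\]
This coloring is proper. Each edge has color at most its level, except for some edges of level $2i-1$ with $i\in X$, which have color $2i$. By \eqref{eq:cost}, the cost is at most $B+|X|$.

Conversely, take a coloring of cost at most $B+k$. Since $k\le n$, \eqref{eq:cost} implies that $N_{2i}=2i$ for all $i$. Hence $N_{2i-1}\in\{2i-1,2i\}$, and the set $X=\{i\mid N_{2i-1}=2i\}$ has at most $k$ elements. Number the classes in nonincreasing order of weight, so that an edge of level $\ell$ has color at most $N_\ell$. The padding of an $i$-padded vertex then uses all of the colors $1,\dots,2i-2$. Every other edge at that vertex must have color $2i-1$ or $2i$.

Fix $S$. Its test edge has a color in $\{2i-1,2i\}$ for some $i\in[n]$. If $i\notin S$, both of these colors occur on other edges at $u_S$, which is impossible. If $i\in S\setminus X$, then $e_{S,i}$ and $e''_{S,i}$ have color $2i-1$, and so $e'_{S,i}$ has color $2i$. The test edge is adjacent to $e_{S,i}$ and $e'_{S,i}$, so this is also impossible. Thus $i\in S\cap X$, which proves the claim.

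To obtain a tree, multiply all weights by $T=|\mathcal S|+2$. Add a root, and join it to the center of the star and to every $u_S$ by $T-1$ edges of weight $1$. The resulting tree has height at most four. If the cover exists, giving each new edge its own color yields cost at most $T(B+k)+T-1$. If it does not exist, the old edges alone force cost at least $T(B+k+1)$. The size of the tree and its weights are polynomially bounded, so the hardness is strong.
\end{proof}

\section{Conclusion}
We showed that max-edge-coloring is strongly NP-hard on trees, that it has an efficient PTAS on graphs of bounded treewidth, and that its asymptotic approximation ratio is $1$ on all multigraphs. We also lowered the absolute ratios, but we did not determine them. Assuming $\mathrm{P}\ne\mathrm{NP}$, the threshold lies between $7/6$ and $3/2$ for bipartite graphs, between $4/3$ and $1.7$ for simple graphs, and between $4/3$ and $1.89$ for multigraphs.

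By Lemma~\ref{lem:avg}, progress on the upper bounds can come from a question without weights: given feasible deadlines, how nearly can a polynomial-time algorithm meet all of them? It is also open whether the error in Theorem~\ref{thm:asym} can be reduced to $O(\wmax)$.

\begin{thebibliography}{99}
\small
\bibitem[Araujo et~al.(2014)]{ANP14} J.~Araujo, N.~Nisse, and S.~P\'erennes. Weighted coloring in trees. In \emph{STACS}, 2014.
\bibitem[Bampis et~al.(2009)]{BKLM09} E.~Bampis, A.~Kononov, G.~Lucarelli, and I.~Milis. Bounded max-colorings of graphs. arXiv:0904.1705, 2009.
\bibitem[Bodlaender(1996)]{Bod96} H.~L. Bodlaender. A linear-time algorithm for finding tree-decompositions of small treewidth. \emph{SIAM J. Comput.}, 25, 1996.
\bibitem[Bourgeois et~al.(2010)]{BLMP10} N.~Bourgeois, G.~Lucarelli, I.~Milis, and V.~Th. Paschos. Approximating the max-edge-coloring problem. \emph{Theoret. Comput. Sci.}, 411, 2010.
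\bibitem[Cherniavskii et~al.(2026)]{CFK26} M.~Cherniavskii, A.~Fedorovich, M.~Koshelev, A.~Kupavskii, S.~Moiseev, F.~Ozhegov, and A.~Shekhovtsov. Improved approximations for coflow scheduling via iterated rounding and stable matchings. arXiv:2610.16068, 2026.
\bibitem[de~Werra et~al.(2009)]{dW09} D.~de~Werra, M.~Demange, B.~Escoffier, J.~Monnot, and V.~Th. Paschos. Weighted coloring on planar, bipartite and split graphs: Complexity and approximation. \emph{Discrete Appl. Math.}, 157, 2009.
\bibitem[Edmonds and Johnson(1970)]{EJ70} J.~Edmonds and E.~L. Johnson. Matching: A well-solved class of integer linear programs. In \emph{Combinatorial Structures and Their Applications}. Gordon and Breach, 1970.
\bibitem[Fournier(1973)]{Fou73} J.-C. Fournier. Colorations des ar\^etes d'un graphe. \emph{Cahiers Centre \'Etudes Rech. Op\'er.}, 15, 1973.
\bibitem[Gr\"otschel et~al.(1988)]{GLS88} M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver. \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.
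\bibitem[Holyer(1981)]{Hol81} I.~Holyer. The NP-completeness of edge-coloring. \emph{SIAM J. Comput.}, 10, 1981.
\bibitem[Karp(1972)]{Kar72} R.~M. Karp. Reducibility among combinatorial problems. In \emph{Complexity of Computer Computations}. Plenum, 1972.
\bibitem[Kesselman and Kogan(2007)]{KK07} A.~Kesselman and K.~Kogan. Nonpreemptive scheduling of optical switches. \emph{IEEE Trans. Commun.}, 55, 2007.
\bibitem[Kir\'aly et~al.(2012)]{KLS12} T.~Kir\'aly, L.~C. Lau, and M.~Singh. Degree bounded matroids and submodular flows. \emph{Combinatorica}, 32, 2012.
\bibitem[Lucarelli and Milis(2010)]{LM10} G.~Lucarelli and I.~Milis. On the approximability of the max edge-coloring problem. Cahier du LAMSADE 301, 2010.
\bibitem[Lucarelli and Milis(2011)]{LM11} G.~Lucarelli and I.~Milis. Improved approximation algorithms for the max edge-coloring problem. \emph{Inform. Process. Lett.}, 111, 2011.
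\bibitem[Lucarelli et~al.(2009)]{LMP09} G.~Lucarelli, I.~Milis, and V.~Th. Paschos. Max edge coloring of trees. arXiv:0901.4002, 2009.
\bibitem[Padberg and Rao(1982)]{PR82} M.~W. Padberg and M.~R. Rao. Odd minimum cut-sets and $b$-matchings. \emph{Math. Oper. Res.}, 7, 1982.
\bibitem[Rohwedder and Schnaars(2025)]{RS25} L.~Rohwedder and L.~Schnaars. 3.415-approximation for coflow scheduling via iterated rounding. arXiv:2502.21197, 2025.
\bibitem[Rohwedder and Schnaars(2026)]{RS26} L.~Rohwedder and L.~Schnaars. Graph scheduling with group completion times. arXiv:2606.31530, 2026.
\bibitem[Scheide(2010)]{Sche10} D.~Scheide. Graph edge colouring: Tashkinov trees and Goldberg's conjecture. \emph{J. Combin. Theory Ser. B}, 100, 2010.
\bibitem[Schrijver(2003)]{Sch03} A.~Schrijver. \emph{Combinatorial Optimization: Polyhedra and Efficiency}. Springer, 2003.
\bibitem[Turner(2015)]{Tur15} J.~Turner. The bounded edge coloring problem and offline crossbar scheduling. arXiv:1512.09002, 2015.
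\end{thebibliography}

\end{document}
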